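\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\s}{\varsigma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Log}{\operatorname{Log}}

\title{\textsc{Wigner Measures on Arbitrary Symplectic Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

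\begin{document}
\maketitle

\begin{abstract}
We determine all semiclassical limits of regular states on the Weyl C*-algebra of an arbitrary real
symplectic space. A non-zero regular state exists if and only if the space embeds symplectically in a
complex Hilbert space. In that case the limits are exactly the Radon measures on a compact space of
partially defined linear functionals, and each of them is attained by an explicit family of states. The
cylindrical measures are the limits that lose no mass. This corrects and extends Falconi's description of
the set of Wigner measures. We also determine which cylindrical measures are limits of pure states. On
separable Hilbert spaces and on the usual spaces of test functions, they are those whose Fourier transform
has continuous modulus.

\medskip\noindent
Mathematics Subject Classification: 81Q20, 81S05, 46L30, 28C20.

\noindent
Keywords and Phrases: Wigner measures, CCR algebra, regular states, loss of mass, pure states.
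\end{abstract}

\section{Introduction}

Wigner measures describe what remains of a family of quantum states when the commutators of the canonical
observables become small. For finitely many degrees of freedom they are a standard tool \cite{LP}. Ammari
and Nier \cite{AN} introduced them for bosonic fields in the Fock representation, and Falconi \cite{F}
developed a theory that does not depend on the representation (see also \cite{Fc,FF}). The central
statement of \cite{F} is that, for every real symplectic space $X$, the Wigner measures are the cylindrical
measures on the algebraic dual $X^*$. It consists of two inclusions: every cluster point of a bounded
family of regular states is a cylindrical measure \cite[Theorems 1.3 and 5.1]{F}, and every cylindrical
measure is obtained in this way \cite[Theorems 1.11 and 5.3]{F}.

Both inclusions need a hypothesis. The first fails when mass escapes to infinity, and the second fails on
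many reflexive phase spaces. The purpose of this paper is to describe the set of Wigner measures with no
hypothesis on the space or on the states, and then to find which cylindrical measures come from pure states.
The results are stated in the rest of this section. Applications are collected in \S\ref{sec:appl}, and the
proofs occupy \S\S\ref{sec:norm}--\ref{sec:pure} and Appendix~\ref{sec:app}.

\subsection{Semiclassical states and their convergence}

Let $(X,\s)$ be a real vector space with a non-degenerate antisymmetric bilinear form. For $h>0$, the Weyl
C*-algebra $\W_h$ is generated by unitaries with
\[
  W_h(x)^*=W_h(-x),\qquad W_h(x)W_h(y)=e^{-ih\s(x,y)}W_h(x+y).
\]
We write $W=W_1$ and identify $W_h(x)$ with $W(\sqrt h\,x)$. Degrees of freedom that stay quantum are
described by a unital C*-algebra $\A$, and $\W_h\otimes\A$ denotes the completion in \emph{any}
C*-norm.\footnote{A non-unital $\A$ is treated by adjoining a unit. The case of main interest is $\A=\C$,
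in which the symbol $b$ can be dropped throughout.} As in \cite{F}, a \emph{state} is a positive functional,
not necessarily normalized; pure states and vector states are normalized. The \emph{generating map} of a
state $\omega$ on $\W_h\otimes\A$ is $\G_\omega(x)(b)=\omega(W_h(x)\otimes b)$. The state is \emph{regular}
if $t\mapsto\G_\omega(tx)(b)$ is continuous for all $x$ and $b$. In that case $\G_\omega(\cdot)(b)$ is
continuous on finite dimensional subspaces.

The letter $F$ always denotes a finite dimensional subspace of $X$. An $\A'_+$-valued measure is a linear
map $b\mapsto m_b$ from $\A$ to finite complex Radon measures that is positive on $\A_+$. A
\emph{cylindrical measure} is a family $M=(\mu_F)_F$ of such measures on the duals $F^*$ that is projective
under the restriction maps. Its Fourier transform is\footnote{In \cite{F} the characters are
$e^{2i\zeta(x)}$. The two conventions differ by a dilation of the measures.}
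$\hat M(x)=\int_{F^*}e^{i\zeta(x)}\dd\mu_F(\zeta)$, for $x\in F$. By Bochner's theorem, the Fourier
transforms of scalar cylindrical measures are the positive definite functions on $X$ that are continuous on
every $F$.

Write a symbol $a\in C_c^\infty(F^*)$ as $a(\zeta)=\int_F\check a(x)e^{i\zeta(x)}\dd x$. The expectation of
its Weyl quantization in a regular state is
\begin{equation}\label{eq:op}
  \omega(\Op(a)\otimes b):=\int_F\check a(x)\,\G_\omega(x)(b)\dd x .
\end{equation}
We use the two topologies of \cite{F}. States $\omega_h$ converge \emph{in $\fP$} to a family $(\mu_F)_F$,
projective or not, if \eqref{eq:op} tends to $\int a\dd\mu_{F,b}$ for all $F$, $a$ and $b$. They converge
\emph{in $\fT$} to a cylindrical measure $M$ if $\G_{\omega_h}(x)(b)\to\hat M(x)(b)$ for all $x$ and $b$.
Convergence in both is denoted by $\fP\vee\fT$. Along a sequence, or as $h\to0$, convergence in $\fT$ implies
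convergence in $\fP$, by dominated convergence in \eqref{eq:op}.

\subsection{The symplectic spaces that carry semiclassical states}

A Hilbert (semi)norm is one that comes from a positive (semi)definite real bilinear form. No completeness is
implied.

\begin{thm}\label{thm:exist}
For a real symplectic space $(X,\s)$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] There is a non-zero regular state on $\W_1$.
\item[(ii)] There is a Hilbert norm on $X$ such that $|\s(x,y)|\le\|x\|\,\|y\|$ for all $x,y\in X$.
\item[(iii)] $X$ is a dense real subspace of a complex Hilbert space, with
  $\s=\im\langle\cdot,\cdot\rangle$.
\item[(iv)] Every cylindrical measure on $X^*$ is the $\fP\vee\fT$ limit, as $h\to0$, of a family of regular
  states.
\end{enumerate}
\end{thm}

\begin{definition}
We call such a space \emph{quantizable}. On a quantizable space, $\|\cdot\|$ denotes the norm of a fixed
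embedding as in (iii), unless another norm is being constructed.
\end{definition}

The new implication is (i)$\Rightarrow$(ii): a Weyl algebra with a regular state also has a Fock state. If
the fields have finite variance in the given state, this is the uncertainty inequality. A regular state,
however, need not have any moments. The passage from (ii) to (iii) is classical \cite{MV,KW}, and
pathological symplectic spaces have been known for a long time \cite{R}. Corollary~\ref{cor:cot} shows that
(ii) already fails for $L^q\oplus L^{q'}$, $q\ne2$. On such spaces the only regular state is zero, so
\cite[Theorem 1.11]{F} cannot hold there.\footnote{The proof in \cite{F} takes a projective limit of
non-empty relatively compact sets. Such a limit can be empty if the sets are not closed.}

\subsection{The set of all Wigner measures}

Let $X=\R^2$, with basis $e_1,e_2$, and consider coherent states centered at the functionals $z_h$ with
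$z_h(e_1)=0$ and $z_h(e_2)=1/h$. They converge in $\fP$ to a family with $\mu_X=0$ and
$\mu_{\R e_1}=\delta_0$. This family is not projective, so no cluster point is a cylindrical
measure.\footnote{If only symplectic subspaces $F\neq\{0\}$ are tested, the same example works in $\R^4$.}
The limit is a field that is finite on some test functions and infinite on others. We therefore admit such
fields as classical configurations.

\begin{definition}
Let $\dot\R=\R\cup\{\infty\}$ be the one-point compactification of $\R$. We denote by $\Z$ the set of maps
$z:X\to\dot\R$ such that $D_z=\{x: z(x)\ne\infty\}$ is a linear subspace on which $z$ is linear. It carries
the topology of pointwise convergence.
\end{definition}

The space $\Z$ is a compactification of $X^*$. Given a Radon measure $m$ on $\Z$, let $\mu_F^m$ be the image
under $z\mapsto z|_F$ of the restriction of $m$ to the open set $\{z:F\subset D_z\}$. The family
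$(\mu^m_F)_F$ determines $m$, and we identify the two. With this identification, the cylindrical measures
are the $m$ such that $\{z(x)=\infty\}$ is a null set for each $x$ (Lemma~\ref{lem:Z}).

\begin{thm}\label{thm:all}
Let $(X,\s)$ be any real symplectic space.
\begin{enumerate}
\item[(a)] Every norm bounded net of regular states on $\W_{h_\iota}\otimes\A$, with $h_\iota\to0$, has a
  subnet that converges in $\fP$ to an $\A'_+$-valued Radon measure on $\Z$. If $X$ is not quantizable, all
  these states are zero.
\item[(b)] Let $X$ be quantizable. There are linear projections $r_z$ of $X$ with kernel $D_z$, $z\in\Z$,
  with the following property. For every $\A'_+$-valued Radon measure $m$ on $\Z$, the formula
  \begin{equation}\label{eq:formula}
    \G_{\omega_h^m}(x)(b)=e^{-\frac h2\|x\|^2}\int_\Z
    \exp\Bigl(iz(x-r_zx)-\frac{\|r_zx\|^2}{2h}\Bigr)\dd m_b(z)
  \end{equation}
  defines regular states $\omega^m_h$ on $\W_h\otimes\A$ that converge to $m$ in $\fP$ as $h\to0$. Moreover
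  $\G_{\omega_h^m}(x)(b)\to\int_{\{z(x)\ne\infty\}}e^{iz(x)}\dd m_b(z)$ for all $x$ and $b$.
\end{enumerate}
\end{thm}

Thus the set of Wigner measures is $\{0\}$ if $X$ is not quantizable, and it is the whole cone of Radon
measures on $\Z$ otherwise. The map $m\mapsto\omega_h^m$ is affine and preserves the total mass. It works for
every C*-norm, whereas \cite[Theorem 5.3]{F} concerns the maximal one.

For a cylindrical measure $M$, formula \eqref{eq:formula} reduces to $e^{-h\|x\|^2/2}\hat M(x)$. This is the
familiar mixture of coherent states, dual to the anti-Wick quantization \cite{W,FF}, and we claim no novelty
for it. The algebra $C(\Z)$ is the commutative resolvent algebra of van Nuland \cite{vN}, the classical
counterpart of the resolvent algebra of \cite{BG}; see also \cite{GI}. In \cite{vN} it is quantized over
spaces with a compatible Hermitian structure, and its spectrum is computed in finite dimension. What is added
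here is that it governs the limits on every symplectic space, and that each of its states is a limit as
$h\to0$. In uncountable dimension $\Z$ is not metrizable, so the latter does not follow from density.

\subsection{The Wigner measures of pure states}

The states \eqref{eq:formula} are mixed in general. In finite dimension mixed states can be replaced by pure
ones, but for fields this is false. Let $\A=\C$. The \emph{weak topology} of $X$ is generated by the
functionals $\s(y,\cdot)$, $y\in X$. The \emph{strong topology} $\beta$ is generated by all weakly lower
semicontinuous seminorms. Both depend only on $(X,\s)$.

\begin{thm}\label{thm:pure}
Let $(X,\s)$ be quantizable. Suppose that $X$ is a separable LF-space\footnote{That is, a Hausdorff locally
convex inductive limit of an increasing sequence of Fr\'echet spaces, called the steps. Fr\'echet spaces are
included.} whose topology is generated by Hilbert seminorms, and that $\s$ is separately continuous. For a
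cylindrical probability $M$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] $M$ is the $\fP\vee\fT$ limit, as $h\to0$, of a family of pure regular states.
\item[(ii)] $M$ is the $\fP\vee\fT$ limit of pure regular states along some sequence $h_n\to0$.
\item[(iii)] $|\hat M|$ is $\beta$-continuous.
\item[(iv)] $e^{-i\ell}\hat M$ is $\beta$-continuous for some $\ell\in X^*$.
\end{enumerate}
If $\hat M$ itself is $\beta$-continuous, then $M$ is the $\fP\vee\fT$ limit, as $h\to0$, of vector states of
any prescribed regular representation of $\W_1$.
\end{thm}

On the spaces used in field theory, $\beta$ is the usual topology (\S\ref{sec:test}). The implication
(ii)$\Rightarrow$(iii) holds on every LF-space with separately continuous $\s$. Its converse fails without
separability (Remark~\ref{rem:nonsep}). We do not know whether the converse holds without Hilbert seminorms,
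and we do not classify the limits of sequences of pure states that lose mass.

\section{Physical applications}\label{sec:appl}

\subsection{Cotangent bundles}

For a Hausdorff locally convex space $V$, let $\mathrm T^*V=V\oplus V'$, with
$\s((u,f),(u',f'))=f'(u)-f(u')$. These spaces, with $V$ reflexive, are proposed as phase spaces in
\cite[\S5.2]{F}.

\begin{corollary}\label{cor:cot}
Let $V$ be barrelled. The Weyl algebra of $\mathrm T^*V$ has a non-zero regular state if and only if the
topology of $V$ is defined by a single Hilbert norm. In particular it has none when $V$ is
$\mathcal S(\R^d)$, $\mathcal D(\R^d)$, or $L^q(\R^d)$ with $q\neq2$.
\end{corollary}

\begin{proof}
If $V$ has such a norm, then $(\|u\|^2+\|f\|^2)^{1/2}$ satisfies Theorem~\ref{thm:exist}(ii). Conversely,
suppose that (iii) holds. By density, $\|x\|=\sup\{\s(y,x):\|y\|\le1\}$. Hence the Hilbert norm
$p(u)=\|(u,0)\|$ is a supremum of continuous functionals on $V$, and it is continuous because $V$ is
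barrelled. Since $|f(u)|\le\|(0,f)\|\,p(u)$, its unit ball is weakly bounded, hence bounded. So $p$ defines
the topology.
\end{proof}

\subsection{Spaces of test functions}\label{sec:test}

The following spaces satisfy the hypotheses of Theorem~\ref{thm:pure}. In each of them the usual topology is
generated by weakly lower semicontinuous Hilbert seminorms. Since LF-spaces are barrelled, it coincides with
$\beta$.
\begin{itemize}
\item A separable Hilbert space with a bounded symplectic form. The functionals $\s(y,\cdot)$ are dense in
  the dual, so the norm is weakly lower semicontinuous.
\item The complex spaces $\mathcal S(\R^d)$ and $\mathcal D(\R^d)$, with $\s=\im\langle\cdot,\cdot\rangle_2$.
  Take the seminorms $(\sum_j\|P_ju\|_2^2)^{1/2}$, where $(P_j)$ is, respectively, a finite family of
  differential operators with polynomial coefficients, or a locally finite family with smooth compactly
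  supported coefficients. One has $\|Pu\|_2=\sup\{\s(P^*v,u):v\in X,\ \|v\|_2\le1\}$.
\item A symplectic space of countable dimension, with its finest locally convex topology. It has a symplectic
  basis, and we take the weighted $\ell^2$ norms of the coordinates.
\end{itemize}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:pure}, every cylindrical probability is a limit of pure regular
states as $h\to0$ if and only if $\dim X$ is at most countable.
\end{corollary}

\begin{proof}
In countable dimension the steps are finite dimensional, so every $\hat M$ is continuous by
Lemma~\ref{lem:baire} applied to a constant sequence. Otherwise some step is infinite dimensional, and there
is a discontinuous $\ell\in X^*$. For $M=\frac12(\delta_0+\delta_\ell)$, the function
$|\hat M|=|\cos(\ell/2)|$ is discontinuous.
\end{proof}

\subsection{Fock representation}

In the setting of \cite{AN}, with no assumption on the number of particles, we obtain the following.

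\begin{corollary}
Let $X$ be a separable complex Hilbert space. A cylindrical probability $M$ is the $\fP\vee\fT$ limit, as
$h\to0$, of density matrices on Fock space if and only if $\hat M$ is norm continuous. In that case it is the
limit of a family of unit vectors.
\end{corollary}

\begin{proof}
Sufficiency is the last assertion of Theorem~\ref{thm:pure}. Conversely, the generating functionals $\G_n$ of
density matrices are norm continuous. By Lemma~\ref{lem:schur}, Lemma~\ref{lem:baire} applies to
$\G_n(x)e^{-h_n\|x\|^2/2}$, so the limit $\hat M$ is continuous.
\end{proof}

\section{Regular states and Hilbert norms}\label{sec:norm}

We recall two standard facts \cite{MV,BR}. Let $X$ be as in Theorem~\ref{thm:exist}(iii). Then the Fock
representation of $\W_h$ is regular and irreducible, with vacuum functional $e^{-h\|x\|^2/2}$. If
$\xi\in X^*$ and $q$ is a quadratic form with $q\ge h\|\cdot\|^2$, then $e^{i\xi-q/2}$ is the generating
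functional of a normalized regular (quasi-free) state on $\W_h$.

The next result is an uncertainty principle that involves no moments.

\begin{proposition}\label{prop:norm}
Let $\G$ be the generating functional of a normalized state on $\W_1$. Suppose that $|\G|^2\ge\rho>\frac12$
on a balanced absorbing set $U\subset X$. Then there is a Hilbert norm on $X$ such that
\[
  |\s(x,y)|\le\|x\|\,\|y\|\quad(x,y\in X),\qquad \|x\|^2\le\log\frac{\rho}{2\rho-1}\quad(x\in U).
\]
\end{proposition}

\begin{proof}
We work in the GNS space $\mathcal H$, with cyclic vector $\Omega$ and inner product linear in the second
argument. For $x\in U$ put
\[
  v_x=\G(x)^{-1}W(x)\Omega-\Omega .
\]
Then $v_x\perp\Omega$ and $\|v_x\|^2=|\G(x)|^{-2}-1\le\kappa:=\rho^{-1}-1<1$. For $x,y\in U$, the Weyl
relations give
\[
  k(x,y):=1+\langle v_x,v_y\rangle=e^{i\s(x,y)}\frac{\G(y-x)}{\overline{\G(x)}\,\G(y)} .
\]
This number is not zero. Since $\G(-x)=\overline{\G(x)}$, the product $k(x,y)k(-x,-y)$ is a positive multiple
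of $e^{2i\s(x,y)}$. Therefore, with the principal logarithm,
\begin{equation}\label{eq:log}
  2\s(x,y)=\im\Log k(x,y)+\im\Log k(-x,-y)
\end{equation}
modulo $2\pi$. The right-hand side lies in $[-\theta,\theta]$, where $\theta=2\arcsin\kappa<\pi$. Replacing
$x$ by $tx$ shows that $2t\s(x,y)\in[-\theta,\theta]+2\pi\mathbb Z$ for all $t\in[0,1]$. By connectedness
$|2\s(x,y)|\le\theta$, so \eqref{eq:log} holds exactly.

In $\mathcal K=\bigoplus_{n\ge1}\mathcal H^{\otimes n}$, let $w_x=(n^{-1/2}v_x^{\otimes n})_{n\geq1}$, and
let $S$ act as $(-1)^{n+1}$ on the $n$-th summand. The power series of the logarithm gives
\[
  \Log k(x,y)=\langle w_x,Sw_y\rangle,\qquad
  \|w_x\|^2=-\log(1-\|v_x\|^2)\le\log\frac\rho{2\rho-1}.
\]
With $u_x=2^{-1/2}(w_x,w_{-x})\in\mathcal K\oplus\mathcal K$, equation \eqref{eq:log} becomes
\begin{equation}\label{eq:fact}
  \s(x,y)=\im\langle u_x,(S\oplus S)u_y\rangle\qquad(x,y\in U).
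\end{equation}

It remains to linearize $x\mapsto u_x$. For a finitely supported function $c:U\to\R$, set $Qc=\sum_xc(x)x$
and $Bc=\sum_xc(x)u_x$. The map $Q$ is onto $X$. By \eqref{eq:fact} and bilinearity,
$|\s(Qc,Qc')|\le\|Bc\|\,\|Bc'\|$. Define
\[
  \|x\|=\inf\{\|Bc\|:Qc=x\}.
\]
Then $\|Qc\|$ is the distance from $Bc$ to the real subspace $B(\ker Q)$, so this is a Hilbert seminorm.
Taking infima gives $|\s(x,y)|\le\|x\|\,\|y\|$, and non-degeneracy shows that it is a norm. Finally,
$\|x\|\le\|u_x\|$ for $x\in U$.
\end{proof}

\begin{remark}
The bound is asymptotically sharp as $\rho\to1$. For the Fock vacuum on $X=\C$ one can take
$U=\{|x|^2\le\log(1/\rho)\}$. Since $\s(x,ix)=|x|^2$, every norm dominating $\s$ has
$\sup_U\|x\|^2\ge\log(1/\rho)$. Observe also that if $\G$ is continuous for a vector topology on $X$, then
$U$ can be taken to be a neighborhood of zero, and the norm obtained is continuous.
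\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
(i)$\Rightarrow$(ii). Normalize the state, and let
$U=\{x:|\G(tx)|^2\ge\frac23\text{ for all }|t|\le1\}$. This set is balanced, and it is absorbing by
regularity. Apply Proposition~\ref{prop:norm}.

(ii)$\Rightarrow$(iii). On the real Hilbert completion of $X$, write $\s(x,y)=(x,Ay)$, with $A$ a
skew-adjoint contraction. In the polar decomposition $A=J|A|$, the operator $J$ commutes with $|A|$, and it
is an orthogonal complex structure on $\mathfrak h=(\ker A)^\perp$. Let $i$ act on $\mathfrak h$ as $-J$, and
put $\langle u,v\rangle=(u,v)+i(u,Jv)$. The map $K=|A|^{1/2}:X\to\mathfrak h$ has dense range and satisfies
$\im\langle Kx,Ky\rangle=\s(x,y)$. It is injective because $\s$ is non-degenerate.

(iii)$\Rightarrow$(iv) is contained in Theorem~\ref{thm:all}(b), whose proof in \S\ref{sec:real} uses only
(iii). For (iv)$\Rightarrow$(i), take $M=\delta_0$.
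\end{proof}

\section{Semiclassical compactness}

For $a\in C_c^\infty(F^*)$, define $a^\sharp$ on $\Z$ by $a^\sharp(z)=a(z|_F)$ if $F\subset D_z$, and
$a^\sharp(z)=0$ otherwise. Thus $\int a^\sharp\dd m=\int a\dd\mu_F^m$.

\begin{lemma}\label{lem:Z}
The space $\Z$ is compact, and the functionals $\s(y,\cdot)$, $y\in X$, are dense in it. The functions
$a^\sharp$ span a dense subspace of $C(\Z)$. Every cylindrical measure equals $(\mu_F^m)_F$ for a unique
Radon measure $m$ on $\Z$. The measures that arise in this way are those for which $\{z(x)=\infty\}$ is a
null set for each $x$.
\end{lemma}

\begin{proof}
A map $z:X\to\dot\R$ lies outside $\Z$ if and only if either $z(0)\ne0$, or there are $x,y,s,t$ with $z(x)$
and $z(y)$ finite and $z(sx+ty)\ne sz(x)+tz(y)$. These conditions are open, so $\Z$ is closed in the compact
space $\dot\R^X$.

Given $z\in\Z$ and finitely many points of $X$, let $\xi\in X^*$ extend $z|_{D_z}$. Let $\eta\in X^*$ vanish
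on $D_z$, but at none of the given points outside $D_z$. Then $\xi+t\eta\to z$ at the given points as
$t\to\infty$. On their span, every linear functional has the form $\s(y,\cdot)$. This proves the first
density statement.

If $e_1,\dots,e_d$ is a basis of $F$, then $a^\sharp$ is a continuous function of
$(z(e_j))_j\in\dot\R^d$. The product of $a^\sharp$ and $a'^\sharp$, based on $F$ and $F'$, equals $c^\sharp$,
where $c(\zeta)=a(\zeta|_F)a'(\zeta|_{F'})$ belongs to $C_c^\infty((F+F')^*)$. The space $F=\{0\}$ gives the
constants, and the one dimensional spaces separate points. By the Stone--Weierstrass theorem, the span
$\mathcal C$ of the $a^\sharp$ is dense. In particular $(\mu_F^m)_F$ determines $m$.

Let $M=(\mu_F)_F$ be a scalar cylindrical measure and $u\in\mathcal C$. For $F$ large enough there is a
unique bounded continuous function $u_F$ on $F^*$ with $u(z)=u_F(z|_F)$ for all $z\in X^*$. By projectivity,
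$\int u_F\dd\mu_F$ does not depend on $F$. This defines a linear functional on $\mathcal C$ whose norm equals
its value at $1$. It is therefore given by a positive Radon measure $m$, and $\mu_F^m=\mu_F$. In the vector
valued case, apply this to each $b\in\A_+$; linearity in $b$ follows from uniqueness.

Finally, if $(\mu_F^m)_F$ is projective, then $\mu^m_{\R x}$ has the same mass as $\mu^m_{\{0\}}$, so
$\{z(x)=\infty\}$ is null. Conversely, if all these sets are null, then each $\{F\subset D_z\}$ has full
measure and the family is projective.
\end{proof}

The following observation is well known; see \cite{W} for the finite dimensional case.

\begin{lemma}\label{lem:schur}
If $\G$ and $\G'$ are generating functionals of regular states on $\W_h$, then $\G\G'$ is the Fourier
transform of a cylindrical measure. In particular, so is $|\G|^2$.
\end{lemma}

\begin{proof}
The matrix $\bigl(\G(x_j-x_k)e^{ih\s(x_k,x_j)}\bigr)_{jk}$ is positive, by positivity of the state. The same
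fact for $\G'$ at the points $-x_j$ shows, after transposition, that
$\bigl(\G'(x_j-x_k)e^{-ih\s(x_k,x_j)}\bigr)_{jk}$ is positive. Their Schur product is positive, so Bochner's
theorem applies. For the last statement take $\G'(x)=\G(-x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Let $\omega_\iota(1)\le C$. If some $\omega_\iota$ is non-zero, its restriction to $\W_{h_\iota}$ is a
non-zero regular state. So by Theorem~\ref{thm:exist} we may assume that $X$ is quantizable. By
Lemmas~\ref{lem:schur} and \ref{lem:Z}, for each $b\in\A_+$ the function
\[
  x\mapsto\G_{\omega_\iota}(x)(b)\,e^{-h_\iota\|x\|^2/2}
\]
is the Fourier transform of a cylindrical measure, which we view as a Radon measure $n_{\iota,b}$ on $\Z$.
Its mass is at most $C\|b\|$, and it is additive and positively homogeneous in $b$. By \eqref{eq:op},
\begin{equation}\label{eq:rate}
  \Bigl|\omega_\iota(\mathrm{Op}_{h_\iota}(a)\otimes b)-\int a^\sharp\dd n_{\iota,b}\Bigr|
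  \le\frac{h_\iota}2\,C\|b\|\int_F|\check a(x)|\,\|x\|^2\dd x .
\end{equation}
By the theorems of Banach--Alaoglu and Tychonoff, there is a subnet along which $n_{\iota,b}$ converges
weakly-* to some $m_b\ge0$, for all $b\in\A_+$ at once. The map $b\mapsto m_b$ extends linearly to $\A$, and
\eqref{eq:rate} gives convergence to $m$ in $\fP$.
\end{proof}

\section{Realization of all Wigner measures}\label{sec:real}

We need a complement of $D_z$ that depends measurably on $z$. Fix a Hamel basis $(e_\alpha)$ of $X$ indexed
by a well-ordered set. Let $X_\alpha$ be the span of the $e_{\alpha'}$ with $\alpha'<\alpha$, and put
\[
  I(z)=\{\alpha:e_\alpha\notin D_z+X_\alpha\}.
\]
Then $X=D_z\oplus\operatorname{span}\{e_\alpha:\alpha\in I(z)\}$. Indeed, the sum contains every $e_\alpha$,
by transfinite induction. It is direct, as one sees by considering the largest index in a linear relation.
Let $r_z$ be the projection onto the second summand, with kernel $D_z$.

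\begin{lemma}\label{lem:meas}
Let $\mu$ be a finite positive Radon measure on $\Z$, and let $x\in X$. Up to a $\mu$-null set, $\Z$ is a
countable union of Borel sets on each of which $z\mapsto r_zx$ is constant.
\end{lemma}

\begin{proof}
The vectors $x$ with this property form a linear subspace, by common refinement. It therefore suffices to
show that if this subspace contains $X_\alpha$, then it contains $e_\alpha$. We have
\[
  O:=\{z:\alpha\notin I(z)\}=\bigcup_{v\in X_\alpha}O_v,\qquad O_v=\{z:z(e_\alpha-v)\ne\infty\}.
\]
Each $O_v$ is open. Since $\mu$ is inner regular, countably many of them cover $O$ up to a null set. On $O_v$
we have $r_ze_\alpha=r_zv$, to which the induction hypothesis applies. On the closed set $\Z\setminus O$ we
have $r_ze_\alpha=e_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
For $z\in\Z$ let
\[
  g_{h,z}(x)=\exp\Bigl(iz(x-r_zx)-\frac h2\|x\|^2-\frac1{2h}\|r_zx\|^2\Bigr).
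\]
The map $x\mapsto z(x-r_zx)$ belongs to $X^*$. Hence $g_{h,z}$ is the generating functional of a normalized
quasi-free state $\varpi_{h,z}$ on $\W_h$. Let $\mu=m_1$, and apply Lemma~\ref{lem:meas} to a basis of a
given $F$. Up to a null set, $\Z$ is covered by countably many Borel sets on which $r_z|_F$ is constant. On
each of them, $g_{h,z}(x)$ is jointly continuous in $x\in F$ and $z$. This gives all the measurability needed
below.

Define
\[
  \Lambda:\W_h\to L^\infty(\mu),\quad\Lambda(w)(z)=\varpi_{h,z}(w),\qquad\qquad
  \Theta:\A\to L^\infty(\mu),\quad\Theta(b)=\frac{\mathrm dm_b}{\mathrm d\mu}.
\]
The first map is well defined because the Weyl operators span a dense subspace of $\W_h$. The second is well
defined because $0\le m_b\le\|b\|\mu$ for $b\ge0$. Both maps are positive with commutative range, hence
completely positive. Multiplication is a $*$-homomorphism from $L^\infty(\mu)\otimes_{\min}L^\infty(\mu)$ to
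$L^\infty(\mu)$. Therefore
\[
  \omega_h^m(w\otimes b)=\int\Lambda(w)\Theta(b)\dd\mu
\]
defines a state on the minimal tensor product, and so on every C*-tensor product. Its generating map is
\eqref{eq:formula}, and it is regular by dominated convergence.

As $h\to0$, $g_{h,z}(x)$ tends to $e^{iz(x)}$ if $x\in D_z$, and to $0$ otherwise. Since $|g_{h,z}|\le1$,
this gives the asserted limit of the generating maps. Dominated convergence and Fubini's theorem also give
\[
  \lim_{h\to0}\omega_h^m(\Op(a)\otimes b)=\int_\Z\int_{F\cap D_z}\check a(x)e^{iz(x)}\dd x\dd m_b(z).
\]
If $F\subset D_z$, the inner integral equals $a(z|_F)$. Otherwise $F\cap D_z$ is a proper subspace of $F$,
and the inner integral vanishes. The limit is thus $\int a^\sharp\dd m_b$.
\end{proof}

If $m$ is a cylindrical measure $M$, then for each $x$ we have $r_zx=0$ almost everywhere. Hence
$\G_{\omega_h^m}(x)=e^{-h\|x\|^2/2}\hat M(x)$, and the convergence holds in $\fP\vee\fT$.

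\section{Semiclassical limits of pure states}\label{sec:pure}

\subsection{Automatic continuity}

\begin{lemma}\label{lem:baire}
Let $X$ be an LF-space. Let $\varphi_n$ and $\varphi$ be Fourier transforms of cylindrical probabilities,
with $\varphi_n\to\varphi$ pointwise. If each $\re\varphi_n$ is upper semicontinuous on each step, then
$d=\sup_n(1-\re\varphi_n)^{1/2}$ is continuous at $0$. In particular $\varphi$ is continuous.
\end{lemma}

\begin{proof}
We have $2(1-\re\varphi_n(x))=\|e^{iz(x)}-1\|^2$ in $L^2$ of the $n$-th measure. Hence $d$ is even and
subadditive. It is also lower semicontinuous on each step $X_k$. For fixed $x$, the characteristic functions
$t\mapsto\varphi_n(tx)$ converge locally uniformly, by L\'evy's continuity theorem. So $d(tx)\to0$ as
$t\to0$.

It follows that, for $\delta>0$, the integer multiples of the closed set $\{d\le\delta\}\cap X_k$ cover
$X_k$. By Baire's theorem this set has an interior point, so $\{d\le2\delta\}$ contains a neighborhood of $0$
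in $X_k$. Given $\varepsilon>0$, choose absolutely convex neighborhoods $U_k$ of $0$ in $X_k$, $k\geq1$, on
which $d\le2^{-k}\varepsilon$. Then $\bigcup_n(U_1+\dots+U_n)$ is a neighborhood of $0$ in $X$ on which
$d\le\varepsilon$. Finally, a positive definite function whose real part is continuous at $0$ is continuous.
\end{proof}

For a seminorm $p$ on $X$, set
\[
  p^\flat(x)=\sup\{\s(y,x):y\in X,\ |\s(y,\cdot)|\le p\}.
\]
This is a weakly lower semicontinuous seminorm. By the bipolar theorem, $\{p^\flat\le1\}$ is the weak closure
of $\{p\le1\}$. In particular $p^\flat=p$ if $p$ is weakly lower semicontinuous.

\begin{proposition}\label{prop:nec}
Let $X$ be an LF-space with $\s$ separately continuous. If pure regular states $\omega_n$ on $\W_{h_n}$
converge in $\fT$ to a cylindrical probability $M$, then $|\hat M|$ is $\beta$-continuous.
\end{proposition}

\begin{proof}
Fix $n$, and let $\tau_x(w)=W_{h_n}(x)^*wW_{h_n}(x)$. The states $\omega_n$ and $\omega_n\circ\tau_x$ are
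vector states of one irreducible representation. By Kaplansky's density theorem, their distance is the trace
norm of the difference of the two rank one projections. That is,
\[
  \bigl(1-|\G_{\omega_n}(x)|^2\bigr)^{1/2}=\tfrac12\|\omega_n\circ\tau_x-\omega_n\|
  =\tfrac12\sup_w|\omega_n(\tau_x(w))-\omega_n(w)|,
\]
where $w$ runs over the finite combinations of Weyl operators of norm at most one. Since
$\tau_x(W_{h_n}(y))=e^{2ih_n\s(x,y)}W_{h_n}(y)$, each term in the supremum is weakly continuous in $x$. So
the left-hand side is weakly lower semicontinuous, and a fortiori lower semicontinuous.

By Lemma~\ref{lem:schur}, we may apply Lemma~\ref{lem:baire} to $\varphi_n=|\G_{\omega_n}|^2$. For each
$\varepsilon>0$ we obtain a continuous seminorm $p$ with $\{p\le1\}\subset\{d\le\varepsilon\}$. The latter
set is weakly closed, so it contains the $\beta$-neighborhood $\{p^\flat\le1\}$. On this neighborhood
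$1-|\hat M|^2\le\varepsilon^2$. As $|\hat M|^2$ is positive definite, it is $\beta$-continuous.
\end{proof}

\subsection{Construction of vector states}

\begin{proposition}\label{prop:vec}
Let $X$ be quantizable, and fix a regular representation of $\W_1$. Let $\nu_n$ be finitely supported
probabilities on $X$ such that $\varphi_n(x)=\sum_y\nu_n(y)e^{i\s(y,x)}$ converges to $\varphi(x)$ for every
$x$. Then there are unit vectors $\Psi_h$ such that, for every $x$,
\[
  \lim_{h\to0}\langle\Psi_h,W(\sqrt h\,x)\Psi_h\rangle=\varphi(x).
\]
\end{proposition}

\begin{proof}
Let $\Phi(v)$ be the self-adjoint generator of $t\mapsto W(tv)$. The Weyl relations give
\begin{equation}\label{eq:shift}
  W(u)^*W(x)W(u)=e^{2i\s(u,x)}W(x),\qquad W(u)^*\Phi(v)W(u)=\Phi(v)+2\s(u,v).
\end{equation}
Fix a unit vector $\Omega$. By non-degeneracy, there is $v_n\in X$ with $\|v_n\|=1$ such that the numbers
$\s(y,v_n)$, $y\in\operatorname{supp}\nu_n$, are distinct. Let $\delta_n>0$ be a lower bound for their mutual
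distances. Choose $R_n$, and a unit vector $\Omega_n$ in the spectral subspace of $\Phi(v_n)$ for
$[-R_n,R_n]$, such that $\|\Omega_n-\Omega\|\le1/n$. Then choose $h_n$ strictly decreasing to $0$ with
$\delta_n/\sqrt{h_n}>2R_n+1$. For $h_{n+1}<h\le h_n$ put
\[
  \Psi_h=\sum_y\sqrt{\nu_n(y)}\;\Psi_{h,y},\qquad\Psi_{h,y}=W\Bigl(\frac y{2\sqrt h}\Bigr)\Omega_n .
\]
By \eqref{eq:shift}, the spectral support of $\Psi_{h,y}$ for $\Phi(v_n)$ lies within distance $R_n$ of
$\s(y,v_n)/\sqrt h$. These intervals are more than $1$ apart. The operator $W(\sqrt h\,x)$ shifts spectral
supports by at most $2\sqrt h\,\|x\|$. Hence, as soon as $4h\|x\|^2\le1$, all terms with $y\ne y'$ vanish in
the expectation, and
\[
  \langle\Psi_h,W(\sqrt h\,x)\Psi_h\rangle=\varphi_n(x)\,\langle\Omega_n,W(\sqrt h\,x)\Omega_n\rangle .
\]
Taking $x=0$ shows that $\|\Psi_h\|=1$. The last factor differs by at most $2/n$ from
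$\langle\Omega,W(\sqrt h\,x)\Omega\rangle$, which tends to $1$ by regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are trivial, and (ii)$\Rightarrow$(iii) is
Proposition~\ref{prop:nec}. Assume (iii). Proposition~\ref{prop:app} below gives $\ell\in X^*$ as in (iv),
together with probabilities $\nu_n$ to which Proposition~\ref{prop:vec} applies with
$\varphi=e^{-i\ell}\hat M$. In the Fock representation, which is irreducible, the resulting vector states are
pure. Composing them with the automorphism $W_h(x)\mapsto e^{i\ell(x)}W_h(x)$ gives pure regular states that
converge to $M$ in $\fT$, hence also in $\fP$. This proves (i). If $\hat M$ is $\beta$-continuous we may take
$\ell=0$, and then any regular representation can be used.
\end{proof}

\begin{remark}\label{rem:nonsep}
Separability cannot be dropped. Let $X$ be a complex Hilbert space with an uncountable orthonormal family
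$(e_\alpha)$, and let $\omega$ be a pure state on $\W_h$. Along the cofinite filter, $\s(y,e_\alpha)\to0$ for
every $y$. So in the GNS representation, every weak cluster point of $W_h(e_\alpha)$ commutes with all Weyl
operators and is a scalar. It follows that $W_h(e_\alpha)-\G_\omega(e_\alpha)\to0$ weakly. For a fixed member
$e$ of the family we get
\[
  \G_\omega(e+e_\alpha)-\G_\omega(e)\G_\omega(e_\alpha)\to0,
\]
so this difference vanishes for all but countably many $\alpha$. The latter property passes to limits of
sequences. It fails for the continuous function $\hat M(x)=\frac12(1+e^{-\|x\|^2})$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:pure} concerns limits as $h\to0$ or along sequences. For arbitrary nets there is no
obstruction. By Proposition~\ref{prop:vec}, every finitely supported probability on the functionals
$\s(y,\cdot)$ is a limit of vector states, and by Lemma~\ref{lem:Z} these probabilities are weakly-* dense.
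So on any quantizable space, every Radon probability on $\Z$ is the $\fP$ limit of a net of Fock vector
states.
\end{remark}

\appendix
\section{Approximation of cylindrical measures}\label{sec:app}

In this appendix $X$ satisfies the hypotheses of Theorem~\ref{thm:pure}. We denote by $\mathcal Q$ the
directed set of weakly lower semicontinuous Hilbert seminorms on $X$.

\begin{lemma}\label{lem:Q}
The set $\mathcal Q$ generates $\beta$, and $\beta$ is coarser than the topology of $X$. If
$q\in\mathcal Q$, if $f$ is a $q$-continuous linear functional and if $\varepsilon>0$, then there is $y\in X$
with $|f-\s(y,\cdot)|\le\varepsilon q$.
\end{lemma}

\begin{proof}
For a Hilbert seminorm $p$, let $H_p$ be the associated Hilbert space, identified with its dual. Let
$L_p\subset H_p$ be the closure of the space of $p$-continuous functionals of the form $\s(y,\cdot)$. Then
$p^\flat(x)$ is the norm of the orthogonal projection of $x$ onto $L_p$. Hence $p^\flat\in\mathcal Q$, and
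$p^\flat=p$ forces $L_p=H_p$. This proves the last statement.

Since $X$ is barrelled, a weakly lower semicontinuous seminorm $q$ is continuous. So $q\le p$ for some
continuous Hilbert seminorm $p$, and $q=q^\flat\le p^\flat$.
\end{proof}

The exhaustion argument in the next proof is that of Nikishin and Maurey \cite{N,Ma}. The construction of
$\ell$ is related to Kalton's theorem that twisted sums of $\R$ and a Hilbert space split \cite{K}.

\begin{proposition}\label{prop:app}
Let $M$ be a cylindrical probability such that $|\hat M|$ is $\beta$-continuous. Then there are
$\ell\in X^*$ and finitely supported probabilities $\nu_n$ on $X$ such that $e^{-i\ell}\hat M$ is
$\beta$-continuous and
\[
  \lim_{n\to\infty}\sum_y\nu_n(y)e^{i\s(y,x)}=e^{-i\ell(x)}\hat M(x)\qquad(x\in X).
\]
If $\hat M$ is $\beta$-continuous, one can take $\ell=0$.
\end{proposition}

\begin{proof}
Let $P$ be the Radon probability on $\Z$ that represents $M$, and put $\xi_x(z)=z(x)$. Then $x\mapsto\xi_x$
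is a linear map into the real random variables, and $\mathbb E\,e^{i\xi_x}=\hat M(x)$. On the product space,
with $P_2=P\otimes P$, let $\eta_x(z,z')=\xi_x(z)-\xi_x(z')$. Then $\mathbb E\,e^{i\eta_x}=|\hat M(x)|^2$.

\emph{Step 1: integrability of $\eta$ on a large set.} Fix $0<\varepsilon<1/100$. By Lemma~\ref{lem:Q} there
is $p\in\mathcal Q$ such that $1-|\hat M|^2\le\varepsilon$ on $\{p\le1\}$. Thus
\[
  1-|\hat M|^2\le\varepsilon+p^2\quad\text{on }X.
\]
Call a set $B\subset\Z^2$ of positive measure \emph{bad} if there is $x\in X$ with $|\eta_x|\ge1$ a.e.\ on
$B$ and $p(x)^2\le\varepsilon P_2(B)$. Take a maximal family $(B_j)$ of disjoint bad sets, with witnesses
$x_j$. It is at most countable. For independent standard Gaussian variables $g_j$ and every $N$,
\[
  \mathbb E\Bigl(1-\exp\Bigl(-\frac12\sum_{j\le N}\eta_{x_j}^2\Bigr)\Bigr)
  =\mathbb E_g\Bigl(1-\Bigl|\hat M\Bigl(\sum_{j\le N}g_jx_j\Bigr)\Bigr|^2\Bigr)
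  \le\varepsilon+\sum_{j\le N}p(x_j)^2\le2\varepsilon .
\]
Since $1-e^{-1/2}>\frac13$, the set $E=\Z^2\setminus\bigcup_jB_j$ has measure at least $1-6\varepsilon$. By
maximality, no set $E\cap\{|\eta_x|\ge t\}$ is bad, so its measure is at most $p(x)^2/(\varepsilon t^2)$.
Integrating the minimum of this bound and $1$ over $t>0$, we obtain
\begin{equation}\label{eq:E}
  \int_E|\eta_x|\dd P_2\le2\varepsilon^{-1/2}p(x).
\end{equation}

\emph{Step 2: centering.} Let $E_z=\{z':(z,z')\in E\}$ and $A=\{z:P(E_z)\ge\frac34\}$. By Markov's
inequality, $P(A)\ge1-24\varepsilon$. For $z,z'\in A$, the set $E_z\cap E_{z'}$ has measure at least
$\frac12$. Averaging the triangle inequality over this set gives
\[
  |\eta_x(z,z')|\le2\int_{E_z}|\eta_x(z,\cdot)|\dd P+2\int_{E_{z'}}|\eta_x(z',\cdot)|\dd P .
\]
By \eqref{eq:E}, $\int_{A\times A}|\eta_x|\dd P_2\le8\varepsilon^{-1/2}p(x)$. In particular $\xi_x$ is
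integrable on $A$. Its mean $\ell_A(x)$ over $A$ is linear in $x$, and
\[
  \int_A|\xi_x-\ell_A(x)|\dd P\le\frac{8\,p(x)}{\sqrt\varepsilon\,P(A)} .
\]

Carry out this construction with $\varepsilon=2^{-k}/100$, $k\ge1$. We obtain sets $A_k$ with
$P(A_k)>\frac12$ and $P(A_k)\to1$, functionals $\ell_k$, and seminorms $p_k$. Integrating over $A_k\cap A_1$,
which has positive measure, shows that $|\ell_k-\ell_1|\le C_k(p_k+p_1)$. With $\ell=\ell_1$ there are
therefore $q_k\in\mathcal Q$ such that
\begin{equation}\label{eq:L1}
  \int_{A_k}|\xi_x-\ell(x)|\dd P\le q_k(x)\qquad(x\in X,\ k\ge1).
\end{equation}
Thus $x\mapsto\xi_x-\ell(x)$ is $\beta$-continuous in probability, and $e^{-i\ell}\hat M$ is
$\beta$-continuous. If $\hat M$ is $\beta$-continuous too, then so is $e^{i\ell}$ near $0$, and hence so is
$\ell$. In that case \eqref{eq:L1} also holds with $\ell=0$ and larger $q_k$. From now on we replace $\xi_x$
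by $\xi_x-\ell(x)$.

\emph{Step 3: discretization.} The sets $A'_k=A_k\setminus\bigcup_{j<k}A_j$ partition $\Z$ up to a null set.
Let $\Sigma$ be the $\sigma$-algebra generated by these sets and by the $\xi_x$, with $x$ in a countable
dense subset of $X$. By continuity in probability, every $\xi_x$ agrees a.e.\ with a $\Sigma$-measurable
function. Choose increasing finite partitions $\Pi_n$ that generate $\Sigma$, such that $A'_1,\dots,A'_n$ are
unions of cells of $\Pi_n$.

Let $C\in\Pi_n$ be a cell of positive measure contained in $A'_k$, with $k\le n$. By \eqref{eq:L1}, the mean
$f_C(x)$ of $\xi_x$ over $C$ is a $q_k$-continuous linear functional of $x$. By Lemma~\ref{lem:Q} there is
$y_C\in X$ with $|f_C-\s(y_C,\cdot)|\le q_k/n$. Set $y_C=0$ for the other cells, and let
$Y_n=\sum_Cy_C1_C$. For $n\ge k$, almost everywhere on $A'_k$,
\[
  \bigl|\s(Y_n,x)-\mathbb E(\xi_x1_{A'_k}\mid\Pi_n)\bigr|\le q_k(x)/n .
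\]
By the martingale convergence theorem, $\s(Y_n,x)\to\xi_x$ almost everywhere, for each $x$. The laws $\nu_n$
of the $Y_n$ therefore have the required property.
\end{proof}

\end{document}
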